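# A short elementary proof that $w(3,k)\ge k^{c\log k}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunter proved that the van der Waerden number $w(3,k)$ is at least $k^{c\log k/\log\log k}$, and Cao recently removed the factor $\log\log k$. Both proofs use Fourier analysis and lattices. We give a self-contained proof of the stronger bound in under two pages. It uses only union bounds, the pigeonhole principle, base-$p$ digits and the parallelogram law.

## 1. Introduction

Write $[N]=\{1,\dots,N\}$. A *$k$-AP* is a $k$-term arithmetic progression with positive common difference. The number $w(3,k)$ is the least $N$ such that every blue–red colouring of $[N]$ has a blue 3-AP or a red $k$-AP. Thus $w(3,k)>N$ exactly when some set $B\subseteq[N]$ contains no 3-AP and meets every $k$-AP in $[N]$. Let $f(N)$ be the least $k$ with $w(3,k)>N$.

### Previous results

Green [3] proved the first superpolynomial lower bound,
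$$w(3,k)\ge k^{c(\log k/\log\log k)^{1/3}}.$$
Hunter [5, Theorem 1] simplified Green's argument and obtained
$$w(3,k)\ge k^{c\log k/\log\log k},\qquad\text{equivalently}\qquad f(N)\le e^{C\sqrt{\log N\,\log\log N}}. \tag{1}$$
Cao [2] refined Hunter's method to prove $w(3,k)\ge k^{c\log k}$. This is the best known lower bound, and Cao's is the simplest earlier proof of (1) that I know of. Hunter [6] also gave a short elementary proof of the much weaker bound $(1-o(1))k^2$.

### The result

**Theorem.** *Let $p>2^{33}$ be a prime. For every integer $r\ge1$,*
$$w(3,p^{15r})>2^{16r^2}.$$

**Corollary.** *There are absolute constants $c,C>0$ such that $w(3,k)\ge k^{c\log k}$ and $f(N)\le e^{C\sqrt{\log N}}$ for all $k,N\ge3$. In particular, (1) holds.*

*Proof of the Corollary.* Fix a prime $p>2^{33}$ and put $c=16\log 2/(30\log p)^2$. If $k\ge p^{15}$, take
$$r=\left\lfloor\frac{\log k}{15\log p}\right\rfloor\ge\frac{\log k}{30\log p}.$$
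Then $w(3,k)\ge w(3,p^{15r})>2^{16r^2}\ge k^{c\log k}$. If $k<p^{15}$, then $c\log k<1$ and the trivial bound $w(3,k)\ge k$ suffices. For the bound on $f(N)$, take $r=\lceil\sqrt{\log_2N}\,\rceil$, which gives $f(N)\le p^{15r}$. ∎

### What is new

The bound in the Corollary is Cao's. The contribution of this note is the proof.

As in [2, 3, 5], we map $n$ to $n\theta$ in a high-dimensional torus, and colour $n$ blue if $n\theta$ lies in one of many thin shells. The hard part is to show that every long progression meets a shell. The earlier proofs fix the centres of the shells in advance and then show that each progression passes close to these prescribed points. This takes several tools:

- a cutoff function with nonnegative Fourier coefficients, and a Fejér kernel;
- a bound on the rank of the set of resonant frequencies;
- lattice arguments showing that the centres are well distributed in the relevant quotient tori.

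We choose $\theta$ first and the centres last. We then need only an *upper* bound: no progression puts many of its points into one small cube. The main new step, Lemma 2, obtains this by looking at the $p$-adic valuations of differences. It replaces all of the tools above.

### What is borrowed

The use of spheres is due to Behrend [1], and the torus version with a thin shell is due to Green and Wolf [4]. Taking many translates of a shell, with random centres satisfying condition (i) below, is Green's idea [3]. Giving each progression many independent chances to be hit, and then taking a union bound over progressions, is Hunter's idea [5]. He randomises the radii, but remarks that one could use the randomness of the centres instead, and he uses random translates in [6]. Cubes whose side does not depend on the dimension were used for this problem by Cao [2]. No result from these papers is assumed below.

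### Notation

Fix $p$ and $r$ as in the Theorem, and put
$$D=16r,\qquad N=2^{16r^2},\qquad k=p^{15r},\qquad M=p^{5r}.$$
Let $\mu$ be the uniform probability measure on $\mathbb T^D=\mathbb R^D/\mathbb Z^D$. For $x\in\mathbb T^D$, let $\|x\|$ be the least $\ell^\infty$-norm of a representative of $x$ in $\mathbb R^D$. For $a\in\mathbb R^D$, let $|a|$ be the Euclidean norm. We identify the cube
$$Q=[0,1/p)^D$$
with its image in $\mathbb T^D$. The *valuation* of a positive integer $n$ is the largest $v$ such that $p^v$ divides $n$.

## 2. Choosing $\theta$

The first lemma is a variant of the familiar fact that the base-$p$ digits of a random real number are independent.

**Lemma 1.** *Let $n_1,\dots,n_s$ be positive integers with distinct valuations, and let $\theta\in\mathbb T^D$ be uniformly random. Then*
$$\mathbb P\big(\|n_i\theta\|<1/p\ \text{ for all } i\big)\le(2/p)^{sD}.$$

*Proof.* We use induction on $s$, the case $s=0$ being trivial. Assume that $n_1$ has the smallest valuation, and write $n_1=p^vu$ with $p\nmid u$. We may generate the uniform point $\theta$ as
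$$\theta=\varphi+z/p^{v+1},$$
where $\varphi\in\mathbb T^D$ and $z\in\{0,\dots,p-1\}^D$ are uniform and independent.

For $i\ge2$ we have $p^{v+1}\mid n_i$, so $n_i\theta=n_i\varphi$. The conditions for $i\ge2$ therefore depend only on $\varphi$. By induction, they all hold with probability at most $(2/p)^{(s-1)D}$.

Now condition on $\varphi$. The $D$ coordinates of $n_1\theta=n_1\varphi+uz/p$ are independent, and each is uniform on $p$ equally spaced points of the circle. At most two of these $p$ points lie in the open arc $(-1/p,1/p)$. So the condition for $i=1$ has conditional probability at most $(2/p)^D$. ∎

**Lemma 2.** *There is $\theta\in\mathbb T^D$ with the following properties.*

*(a) For every $d\in[N]$, we have $\|d\theta\|\ge p^{-r}$.*

*(b) For every $k$-AP $P\subseteq[N]$ and every $x\in\mathbb T^D$, at most $p^r$ elements $n\in P$ satisfy $n\theta\in x+Q$.*

*Proof.* Call a tuple $(d,m_1,\dots,m_r)\in[N]\times[k]^r$ *bad* for $\theta$ if the $m_i$ have distinct valuations and $\|m_id\theta\|<1/p$ for all $i$. If the $m_i$ have distinct valuations, then so do the $m_id$. By Lemma 1, the expected number of bad tuples for a uniformly random $\theta$ is at most
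$$Nk^r(2/p)^{rD}=2^{16r^2}\,p^{15r^2}\,(2/p)^{16r^2}=(2^{32}/p)^{r^2}<1.$$
Fix a $\theta$ with no bad tuple.

(a) If $\|d\theta\|<p^{-r}$, then the tuple $(d,1,p,\dots,p^{r-1})$ is bad, a contradiction.

(b) Write $P=\{n_0+td:0\le t<k\}$, and let $T$ be the set of $t\in\{0,\dots,k-1\}$ with $(n_0+td)\theta\in x+Q$. Any two elements $t>t'$ of $T$ satisfy $\|(t-t')d\theta\|<1/p$. Let $V$ be the set of valuations of these differences $t-t'$. Since there is no bad tuple, $|V|<r$.

The valuation of $t-t'$ is the lowest position at which the base-$p$ expansions of $t$ and $t'$ differ. So any two distinct elements of $T$ differ at some position in $V$. An element of $T$ is therefore determined by its digits at the positions in $V$, and $|T|\le p^{|V|}<p^r$. ∎

## 3. Proof of the Theorem

Fix $\theta$ as in Lemma 2.

**The shell.** Every $a\in Q$ has $0\le|a|^2<D$. So $Q$ is partitioned into the $Dp^{2r}$ sets
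$$\{a\in Q:\ hp^{-2r}\le|a|^2<(h+1)p^{-2r}\},\qquad h=0,1,\dots,Dp^{2r}-1.$$
Let $A$ be one of largest measure. Since $\mu(Q)=p^{-16r}$, we have
$$\mu(A)\ge p^{-18r}/D.$$

**The blue set.** Choose $x_1,\dots,x_M\in\mathbb T^D$ independently and uniformly at random, and put
$$B=\{n\in[N]:\ n\theta\in x_i+A\ \text{ for some } i\in[M]\}.$$
We show that each of the following conditions fails with probability less than $1/2$.

(i) $\|x_i-2x_j+x_\ell\|\ge2/p$ whenever $i,j,\ell\in[M]$ are not all equal.

(ii) $B$ meets every $k$-AP in $[N]$.

*Condition (i).* If $i,j,\ell$ are not all equal, then one of these indices occurs exactly once. Multiplication by a nonzero integer preserves the uniform distribution on $\mathbb T^D$, so $x_i-2x_j+x_\ell$ is uniform. Hence (i) fails with probability at most
$$M^3(4/p)^D=(2^{32}/p)^r<1/2.$$

*Condition (ii).* Fix a $k$-AP $P\subseteq[N]$. The set $B$ meets $P$ exactly when some $x_i$ lies in
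$$S=\bigcup_{n\in P}(n\theta-A).$$
If $x\in n\theta-A$, then $n\theta\in x+Q$. So by Lemma 2(b), no point lies in more than $p^r$ of the $k$ sets in this union. Therefore
$$\mu(S)\ge\frac{k\,\mu(A)}{p^r}\ge\frac{p^{-4r}}{D},$$
and $B$ misses $P$ with probability $(1-\mu(S))^M\le\exp(-p^r/D)$.

There are at most $N^2$ choices of $P$, and $p^r>2^{33r}\ge2^{30}r^3$. Hence (ii) fails with probability at most
$$N^2\exp(-p^r/D)\le\exp(32r^2-2^{26}r^2)<1/2.$$

We may thus fix $x_1,\dots,x_M$ satisfying both (i) and (ii).

**The blue set has no 3-AP.** Suppose that $n,n+d,n+2d\in B$ with $d\ge1$. Write
$$n\theta=x_i+a_0,\qquad(n+d)\theta=x_j+a_1,\qquad(n+2d)\theta=x_\ell+a_2,$$
with $a_0,a_1,a_2\in A$. Then
$$(x_i-2x_j+x_\ell)+(a_0-2a_1+a_2)=0\quad\text{in }\mathbb T^D.$$
The real vector $a_0-2a_1+a_2$ lies in $(-2/p,2/p)^D$, so (i) forces $i=j=\ell$. This vector then lies in $\mathbb Z^D$ as well, so it is zero. By the parallelogram law and the definition of $A$,
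$$2|a_1-a_0|^2=|a_0|^2+|a_2|^2-2|a_1|^2<2p^{-2r}.$$
Since $d\theta=a_1-a_0$ in $\mathbb T^D$, we get $\|d\theta\|\le|a_1-a_0|<p^{-r}$. This contradicts Lemma 2(a).

So $B$ contains no 3-AP, and by (ii) it meets every $k$-AP in $[N]$. Hence $w(3,k)>N$. ∎
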